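\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Stable vortex solitons of all large charges in the Ginzburg-Landau model of lasers with frequency-selective feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ring vortices in the two-dimensional cubic complex Ginzburg-Landau equation with linear frequency-selective feedback. Earlier simulations with one Lorentzian filter found stable vortices for charges $|m|\le3$ only, and a radius growing linearly with $m$. We prove the linear law and calculate its slope for any chirp of the underlying stripe soliton. The slope is fixed by a solvability condition, rather than by the drift threshold to which it had been attributed. We then prove that, if the chirp is small and the filter is a suitable finite sum of Lorentzians, the stripe is spectrally stable and the vortices of all sufficiently large charges are nonlinearly stable. These infinitely many attractors coexist in an open set of parameters. Neither a potential, nor diffusion, nor a higher-order nonlinearity is needed.
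\end{abstract}

\maketitle

\section{Introduction}

Bright vortex solitons are fragile objects. In a self-focusing medium a ring of light tends to split into spots, and much work has gone into preventing this (see the review \cite{Malomed2019}). The difficulty grows with the topological charge $m$. A large ring is locally a stripe, and so it inherits the transverse instability of the stripe \cite{ZR,KP}.

A simple dissipative setting for this problem is the broad-area laser with frequency-selective feedback. Its minimal model is the cubic complex Ginzburg-Landau (CGL) equation coupled to a linear equation for the filtered field \cite{Firth2010,Paulau2011}. A coupling of this kind stabilizes the exact one-dimensional (1D) chirped pulse \cite{HS,PS,Atai}. In 2D, vortices with charges up to 4 were computed for a saturable nonlinearity \cite{Paulau2010}. For the cubic model, Paulau, Gomila, Colet, Malomed and Firth \cite{Paulau2011} found numerically that vortices with $|m|\le3$ can be stable, while stripes and highly charged vortices were always unstable. They also observed that the radius is proportional to $m$, and attributed the slope to the drift instability of the stripe.

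Rigorous results are scarcer. For the focusing nonlinear Schr\"odinger equation, Mizumachi \cite{Mizumachi} proved both the linear growth of the radius and the instability at large $m$. Localized standing waves of the CGL equation in several dimensions were obtained by perturbing real profiles \cite{CDP}, and the nondegeneracy of the 1D pulse was likewise established perturbatively \cite{TZ}. In the conservative cubic-quintic model, computations indicate stability in frequency windows that shrink as $m$ grows \cite{PW}. Stripes have been stabilized by incoherence \cite{Anastassiou} and by lattices \cite{Yang}.

In this work we prove the linear law, with an explicit slope, arbitrarily far from the conservative limit. This result covers the model of Ref.~\cite{Paulau2011} as it stands. Our main result is that the instability at large $m$ can be removed altogether by changing the line shape of the filter. One spatially uniform cubic laser then supports stable vortices of every sufficiently large charge. We know of no earlier result of this kind.

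The mechanism builds on a known idea. Feedback through a low-pass filter can damp oscillatory instabilities, though not monotonic ones. This is the principle of washout filters \cite{Washout} and of selective frequency damping \cite{SFD}. We show that the phase gradient along a large vortex makes \emph{every} instability oscillatory, and we construct one filter that damps them all, uniformly in $m$.

Section \ref{model} introduces the equations, and Sec.~\ref{overview} states the two results. Section \ref{oneD} treats the solvability conditions of the 1D soliton. The vortices are constructed in Sec.~\ref{twoD} and their stability is proved in Sec.~\ref{stab}. Section \ref{summary} collects the conclusions and the open points.

\section{The system and model}
\label{model}

We consider
\begin{equation}
\left\{
\begin{array}{l}
\partial_tE=g_0E+g_2|E|^2E+c\,\Delta_\perp E+\sum_{j=1}^NF_j,\\[3pt]
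\partial_tF_j=-\lambda_jF_j+\sigma_jE,\qquad j=1,\dots,N.
\end{array}\right.
\label{sys}
\end{equation}
Here $g_0$ and $g_2$ are complex, and $c=d+iD\ne0$ contains the diffusion $d\ge0$ and the diffraction $D$. The filter consists of $N$ Lorentzian lines with a common center, widths $\lambda_j>0$ and weights $\sigma_j$. The argument of $\sigma_j$ is the feedback phase. The model of Ref.~\cite{Paulau2011} is the case $N=1$, $\sigma_1>0$. Complex conjugation, denoted by a bar, reverses the sign of $D$, so this sign is a matter of convention.

Assume that $g_2/c\notin(-\infty,0]$. After rescaling the fields by a positive factor, there is a unique real chirp $\beta$ such that
\begin{equation}
g_2/c=\gamma\equiv n(n+1)=2-\beta^2+3i\beta,\qquad n=1+i\beta .
\end{equation}
A field $E=\Psi e^{i\omega t}$, with $F_j=\sigma_jE/(\lambda_j+i\omega)$, solves Eq.~(\ref{sys}) if
\begin{equation}
\Delta_\perp\Psi+\gamma|\Psi|^2\Psi=Z(i\omega)\Psi,\qquad
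Z(p)=\frac1c\Big[p-g_0-\sum_j\frac{\sigma_j}{p+\lambda_j}\Big].
\label{stat}
\end{equation}
We write $S=\mathrm{sech}\,x$, $T=\tanh x$ and $U_0=S^{\,n}$. The stripe solitons are
\begin{equation}
\Psi=KU_0(Kx)e^{ik_yy},\qquad Z(i\omega)=K^2n^2-k_y^2 .
\label{stripe}
\end{equation}

\section{Overview of the results}
\label{overview}

Define $k=k(\beta)>0$ and $z$ by
\begin{equation}
k^2=\frac{(1+\beta^2)^2}{3+\beta^2+2\beta^2\Sigma},\qquad z=n^2-k^2,
\label{k}
\end{equation}
where $\Sigma$ is the convergent positive series
\begin{equation}
\Sigma=\frac{2(1+\beta^2)}{10+3\beta^2}\sum_{j=2}^\infty\frac{j}{j^2+\beta^2}
\prod_{l=2}^{j-1}\frac{l(2l-1)+3\beta^2}{(l+1)(2l+3)+3\beta^2}.
\label{Sigma}
\end{equation}
We call a stripe \emph{selected} if $k_y=kK$ and the curve $Z(i\omega)$ crosses the ray through $z$ transversally:
\begin{equation}
Z(i\omega)=K^2z,\qquad \re[\bar zZ'(i\omega)]\ne0 .
\label{sel}
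\end{equation}
By mirror symmetry it suffices to consider $m>0$.

\medskip\noindent\textbf{Result 1 (existence and radius).} \emph{Let $N$ and $\beta$ be arbitrary, and let $K>0$ and $\omega$ satisfy Eq.~(\ref{sel}). For every sufficiently large integer $m$, Eq.~(\ref{sys}) has a smooth, exponentially localized vortex $E=E_m(r)e^{im\phi+i\omega_mt}$. Its amplitude is maximal at
\begin{equation}
R_m=\frac{m}{k(\beta)K}+O(1/m).
\label{radius}
\end{equation}
Moreover, $\omega_m=\omega+O(m^{-2})$ and $E_m(r)=KU_0(K(r-R_m))+O(1/m)$ uniformly in $r$.}
\medskip

For the stability result, the parameters are chosen in the following order.
\begin{itemize}
\item[(i)] Fix $\eta$ with $\eta_*<\eta<2$, where $\eta_*=3(12-\pi^2)/(\pi^2-3)\approx0.93$.
\item[(ii)] Take $\beta>0$ sufficiently small. Put $\delta=\eta\beta$ and choose any feedback phase $\psi\in[0,\delta]$.
\item[(iii)] Take $s>0$ sufficiently small, then any $N\ge40/s$, and then $\lambda>0$ sufficiently small.
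\item[(iv)] Set
\begin{equation}
c=ie^{-i(\delta-\psi)},\quad g_2=c\gamma,\quad g_0=-cz-Nse^{i\psi},\quad
\lambda_j=2^{1-j}\lambda,\quad\sigma_j=se^{i\psi}\lambda_j .
\label{par}
\end{equation}
\end{itemize}

\noindent\textbf{Result 2 (stability).} \emph{At the parameters (\ref{par}) there is a selected stripe with $K=1$, $\omega=0$. At these parameters, and at all sufficiently close ones with $d\ge0$, the zero background is stable and the selected stripe has no spectrum in $\re p\ge0$ other than $p=0$. There is also an $m_0$ such that all the vortices of Result 1 with $m\ge m_0$ are nonlinearly stable. That is, every solution $(E,F_1,\dots,F_N)$ that starts close enough to such a vortex in $H^2(\mathbb R^2)$ converges exponentially to a translated and phase-shifted copy of it.}
\medskip

No symmetry is imposed on the perturbations. The choice $\psi=0$ gives real positive weights and weak diffusion. The choice $\psi=\delta$ gives $d=0$. After conjugation, the latter case has the laser form used in Ref.~\cite{Paulau2011}: $D=-1$ and $g_2\propto-(1+i\alpha)$, with the large phase-amplitude coupling factor $\alpha=(2-\beta^2)/(3\beta)$. The lines in Eq.~(\ref{par}) add up to a single peak, shaped like a logarithmic cusp with a rounded tip.

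\section{One-dimensional solitons}
\label{oneD}

The stationary equation linearized about $U_0$ involves the real-linear operator
\[
Lu=u''-n^2u+\gamma(2|U_0|^2u+U_0^2\bar u).
\]
It preserves parity and is Fredholm of index zero in each parity class. The solutions of $Lu=0$ that decay as $x\to+\infty$ form a real plane, so the kernel is spanned by $iU_0$ and $U_0'$. The range is therefore described by one even condition, $\ell_e=0$, and one odd condition, $\ell_o=0$. Direct differentiation gives
\begin{equation}
L(U_0+xU_0')=2n^2U_0,\qquad L(ixU_0)=2iU_0' .
\label{ids}
\end{equation}

Write either functional as $\ell(U_0f)=\int S^2(P\,\re f+Y\,\im f)\,dx$. The adjoint modes decay like $e^{-|x|}$, so $P$, $Y$ and their derivatives are bounded. Since $L(U_0f)=U_0(f''-2nTf'+2\gamma S^2\re f)$, they satisfy
\begin{align*}
(S^2P')'+2(2-\beta^2)S^4P+2\beta(S^2TY)'+6\beta S^4Y&=0,\\
(S^2Y')'-2\beta(S^2TP)'&=0 .
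\end{align*}
The first line multiplied by $T$ is a total derivative, and so is the second line. Integrating from infinity, we obtain
\begin{equation}
TP'-S^2P+\beta(2-3S^2)Y=0,\qquad Y'=2\beta TP .
\label{adj}
\end{equation}

\emph{Even mode.} Let $P_j=\int S^{2j}P\,dx$ and $Y_j=\int S^{2j}Y\,dx$. Multiplying Eqs.~(\ref{adj}) by $S^{2j}$ and $S^{2j}T$, respectively, and integrating gives
\begin{align*}
(2j+2)P_{j+1}+3\beta Y_{j+1}&=2jP_j+2\beta Y_j,\\
-2\beta P_{j+1}+(2j+1)Y_{j+1}&=-2\beta P_j+2jY_j .
\end{align*}
The matrix on the left has a positive determinant. If $P_1=Y_1=0$, all moments vanish, and then $P=Y=0$ by the Weierstrass approximation theorem. Hence $\ell_e$ does not annihilate all complex multiples of $U_0$. It annihilates $n^2U_0$ by Eq.~(\ref{ids}), so for every $\beta$
\begin{equation}
\ell_e(in^2U_0)\ne0 .
\label{even}
\end{equation}

\emph{Odd mode.} Here $Y=\beta y$ with $y(x)=2\int_0^xTP\,dx$. We have $P'(0)\neq0$, since otherwise all Cauchy data would vanish at $x=0$. We may thus normalize $y=x^3+\cdots$. Equation (\ref{adj}) becomes
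\begin{equation}
(y'/T^2)'+2\beta^2(2-3S^2)\,y/T^2=0 .
\label{yeq}
\end{equation}
Introduce the moments
\[
I_j=\int S^{2j}Ty\,dx,\qquad \chi_j=\int S^{2j}(x-T)\,y\,T^{-2}dx .
\]
Test Eq.~(\ref{yeq}) with $S^{2j}T^3$ and with $S^{2j}(x-T)$. Both functions are $O(x^3)$ at the origin, so no boundary terms arise. The result is
\begin{align}
4(j^2+\beta^2)I_j&=[(2j+2)(2j+3)+6\beta^2]\,I_{j+1},\label{rec1}\\
4(j^2+\beta^2)\chi_j&=[2j(2j-1)+6\beta^2]\,\chi_{j+1}+4jI_j .\label{rec2}
\end{align}
For large $j$ the integrals concentrate near $x=0$ and are positive. The recurrences then make them positive for all $j\ge1$. Iterating them gives $\chi_2/I_1=\Sigma$. The remainder of the iteration vanishes because $\chi_j\to0$, while the factors $[2j(2j-1)+6\beta^2]/[4(j^2+\beta^2)]$ are eventually below one.

Now use $U_0'=-nTU_0$, $P=y'/(2T)$ and
\[
-(xS^2/T)'=S^2[(x-T)(2-S^2)+T^3]/T^2 .
\]
Integration by parts and Eq.~(\ref{rec2}) with $j=1$ yield
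\begin{equation}
\ell_o(U_0')=-(1+\beta^2)I_1,\qquad
\ell_o(2xU_0)=2\chi_1-\chi_2+I_1=\frac{3+\beta^2+2\beta^2\Sigma}{1+\beta^2}\,I_1>0 .
\label{odd}
\end{equation}
Thus Eq.~(\ref{k}) gives the unique solution of
\begin{equation}
\ell_o(U_0'+2k^2xU_0)=0 .
\label{balance}
\end{equation}
In the next section this condition appears as the balance between curvature and the centrifugal term.

The drift threshold follows from the same functional. The translation eigenvalue of a stripe is degenerate when $\ell_o(Z'(i\omega)U_0')=0$. By Eqs.~(\ref{ids}) and (\ref{odd}), this means $\re Z'(i\omega)=0$. For $N=1$, $\sigma_1>0$ and $d=0$ it reduces to $\omega=0$, which proves a coincidence noticed numerically in Ref.~\cite{Paulau2011}. The selected stripe lies at this threshold only if $\arg Z(0)=\arg z$, which is an extra constraint on the parameters.

That constraint nearly holds in Ref.~\cite{Paulau2011}, where $c=-i$, $g_0=-48+30i$, $\lambda_1=2.71$, $\sigma_1=162.6$ and $\beta\approx-0.132$. Equations (\ref{k}) and (\ref{sel}) then give $k^2\approx0.343$, $K^2\approx45.3$ and $\omega\approx0.04$ on the upper branch. Hence $m/R_m\to3.94$, whereas Eq.~(\ref{stripe}) puts the drift threshold at $k_y\approx3.82$. This explains why the two wavenumbers appeared to agree.

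\section{Two-dimensional solutions: vortex solitons of large charge}
\label{twoD}

Put $r=\eps^{-1}+x$ and $\rho=1+\eps x$, and consider
\begin{equation}
U''+\frac\eps\rho U'+k_\eps^2(1-\rho^{-2})U+\gamma|U|^2U=n^2(1+i\tau_\eps)U .
\label{ring}
\end{equation}
The unknowns are $U$ and the real numbers $k_\eps^2$ and $\tau_\eps$. This is the radial form of Eq.~(\ref{stat}), with $m=k_\eps/\eps$ and with $Z$ replaced by $z_\eps=n^2(1+i\tau_\eps)-k_\eps^2$. For the moment $m$ need not be an integer.

Expand $U$, $k_\eps^2$ and $\tau_\eps$ in powers of $\eps$, with coefficients $U_j$, $\kappa_j$ and $\tau_j$, where $\tau_0=0$. At order $\eps^j$ one has
\begin{equation}
LU_j-i\tau_jn^2U_0+2\kappa_{j-1}xU_0=\text{terms already known}.
\label{order}
\end{equation}
By Eqs.~(\ref{even}) and (\ref{odd}), there is a unique solution $(U_j,\tau_j,\kappa_{j-1})$ with $U_j$ orthogonal to $\ker L$. Each $U_j$ decays exponentially. For $j=1$ the right-hand side is $-U_0'$, so $\kappa_0=k^2$ by Eq.~(\ref{balance}). The symmetry $(x,\eps)\to(-x,-\eps)$ makes the series for $k_\eps^2$ and $\tau_\eps$ even in $\eps$.

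To justify the expansion, we use the space $\mathcal X$ with norm
\[
\|u\|_{\mathcal X}^2=\int_{\rho>0}\big(|u'|^2+|u|^2+\rho^{-2}|u|^2\big)\rho\,dx .
\]
Note that $\sup|u|^2\le2\int|uu'|\,dx\le\|u\|_{\mathcal X}^2$. Also $z\notin(-\infty,0]$, because $\im z=2\beta$, and $z=2/3$ at $\beta=0$. Hence the operator
\[
-\partial_x^2-\eps\rho^{-1}\partial_x+k^2\rho^{-2}+z:\ \mathcal X\to\mathcal X^*
\]
is coercive, uniformly in $\eps$, after multiplication by $e^{-i(\arg z)/2}$.

We shall use the following \emph{localization argument}. Add to this operator potentials that converge uniformly to exponentially decaying ones as $\eps\to0$, terms of vanishing norm, and finitely many localized rows and columns. The result is Fredholm of index zero. If its limit on the line is invertible, then its inverse exists and is uniformly bounded for small $\eps$. Indeed, otherwise there are unit vectors whose images tend to zero as $\eps\to0$. A weak local limit of these vectors solves the problem on the line, so it vanishes. All localized terms then tend to zero, which contradicts coercivity.

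Truncate the series at order $l\ge3$ and cut it off smoothly in $1/(4\eps)<|x|<1/(2\eps)$. The residual is $O(\eps^{l+1})$. Seek corrections $u$, $\tilde\tau$ and $\tilde\kappa/\eps$ to $U$, $\tau_\eps$ and $k_\eps^2$. Require $U-U_0$ to be orthogonal to $\ker L$ on $|x|<1/(4\eps)$. The linear part in $(u,\tilde\tau,\tilde\kappa)$ tends to the invertible operator in Eq.~(\ref{order}), so its inverse is uniformly bounded. On a ball of radius $R$, the nonlinear part has Lipschitz constant $O(R/\eps)$.

The contraction principle now gives a correction of size $O(\eps^{l+1})$. It is continuous in $\eps$ and unique in a ball of radius proportional to $\eps$. By uniqueness the solution does not depend on $l$, and the series is asymptotic to it to all orders. For small $|\beta|$ the same construction works for complex $\beta$, with $U$ and $\bar U$ treated as independent unknowns. The expansions may therefore be differentiated in $\beta$.

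The continuous function $k_\eps/\eps=k/\eps+O(\eps)$ takes every large integer value $m$. At such a value, $Ue^{im\phi}$ is a bounded $H^1$ solution in the plane, hence smooth and exponentially decaying. Since $z_\eps=z+O(\eps^2)$, the transversality in Eq.~(\ref{sel}) gives a solution of $Z(i\omega_m)=K_m^2z_\eps$ with $(K_m,\omega_m)=(K,\omega)+O(\eps^2)$. Set $E_m(r)=K_mU(K_mr-1/\eps)$. The maximum of $|U_0|$ is nondegenerate, so that of $|U|$ lies at $x=O(\eps)$. This proves Result 1.

\section{Stability of stripes and vortex solitons}
\label{stab}

\subsection{The eigenvalue problem}

From now on $\beta$ is small, so $k^2=1/3+O(\beta^2)$ and $\arg z=3\beta+O(\beta^3)$. Replace $U$ by $U+ue^{iJ\phi+pt}+\bar ve^{-iJ\phi+\bar pt}$, with integer $J$, and put $q=\eps J$. Eliminating the fields $F_j$ gives $\mathcal L(u,v)=0$, that is,
\begin{equation}
\begin{aligned}
-u''-\tfrac\eps\rho u'+\big[\rho^{-2}(k_\eps+q)^2+z_\eps+A-2\gamma|U|^2\big]u-\gamma U^2v&=0,\\
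-v''-\tfrac\eps\rho v'+\big[\rho^{-2}(k_\eps-q)^2+\bar z_\eps+B-2\bar\gamma|U|^2\big]v-\bar\gamma\bar U^2u&=0 .
\end{aligned}
\label{ev}
\end{equation}
The filter enters only through
\begin{equation}
A=h(p),\qquad B=\overline{h(\bar p)},\qquad h(p)=[Z(i\omega_m+p)-Z(i\omega_m)]/K_m^2 .
\end{equation}
The stripe corresponds to $\eps=0$ and arbitrary real $q$. For bounded $p$ in a neighborhood of the right half-plane, $h$ differs from its stripe value by $O(\eps^2)$.

We need two integral relations, valid for real $q$. Norms and inner products are taken in $L^2(\rho\,dx)$. First, let $|\hat c|=1$ and $\re\hat c\ge0$. Multiply Eqs.~(\ref{ev}) by $\hat c\bar u$ and $\bar{\hat c}\bar v$, integrate, and take the real part. Since $|z_\eps|+3|\gamma|\sup|U|^2<7$, we find that
\begin{equation}
\re(\hat cA),\ \re(\bar{\hat c}B)\ge8\quad\Longrightarrow\quad\|\mathcal L^{-1}\|\le1 .
\label{range}
\end{equation}
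Second, the imaginary part for $\hat c=1$ gives
\begin{equation}
\im A\,\|u\|^2+\im B\,\|v\|^2=\int(\im z_\eps-6\beta|U|^2)(|v|^2-|u|^2)\rho\,dx .
\label{imag}
\end{equation}

Set $a=(u+v)/2$ and $b=(v-u)/2$. For the stripe, $\mathcal L$ depends on $A$, $B$ and $q$ only through
\[
M=q^2+(A+B)/2,\qquad W=2kq+(A-B)/2 .
\]
When $M$ is real, Eq.~(\ref{imag}) reads
\begin{equation}
\im W\int\re(a\bar b)\,dx=2\beta\int(3S^2-1)\,\re(a\bar b)\,dx .
\label{damp}
\end{equation}
At $\beta=\eps=0$ the problem becomes
\begin{equation}
(L_++M)a=Wb,\qquad(L_-+M)b=Wa,
\label{nls}
\end{equation}
with $L_+=-\partial_x^2+1-6S^2$ and $L_-=-\partial_x^2+1-2S^2$. The operator $L_+$ has the eigenvalues $-3$ and $0$, with eigenfunctions $S^2$ and $S'$. The operator $L_-$ has the eigenvalue $0$, with eigenfunction $S$. The rest of both spectra is $[1,\infty)$. In addition, $L_+\ge0$ on the orthogonal complement of $S$ \cite{Weinstein}.

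Let $e_o$ and $e_e$ be the unit vectors proportional to $(a,b)=(S',0)$ and $(0,S)$. Consider the bordered problem
\[
\mathcal Lw=\mu_oe_o+\mu_ee_e,\qquad\langle e_o,w\rangle=\xi_o,\quad\langle e_e,w\rangle=\xi_e .
\]
By the localization argument, it is uniquely and uniformly solvable for small $A$, $B$, $q$, $\beta$ and $\eps$. Write $(\mu_o,\mu_e)=\mathcal M(\xi_o,\xi_e)$ and $\cD=\det\mathcal M$. The small eigenvalues $p$ are the zeros of $\cD$, with their algebraic multiplicities.

The function $\cD$ is holomorphic in $(A,B,q,\beta)$ on a fixed polydisc. Expanding and cutting off as in Sec.~\ref{twoD} gives a uniform asymptotic series for it in $\eps$. Only even powers occur, by the symmetry $(x,\eps)\to(-x,-\eps)$. Exchanging $u$ and $v$, without and with conjugation, gives for real $\beta$
\begin{equation}
\cD(A,B,q,\beta)=\cD(B,A,-q,-\beta)=\overline{\cD(\bar B,\bar A,-\bar q,\beta)} .
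\label{sym}
\end{equation}

\subsection{Long waves on the stripe}

At $\eps=0$ parity makes $\mathcal M$ diagonal, so $\cD=\cD_o\cD_e$. Each factor obeys Eq.~(\ref{sym}) and vanishes at $M=W=0$. Give $M$ degree two and all other small quantities degree one, and let $O_j$ denote terms of degree at least $j$. Only even degrees occur in the two factors, and
\begin{equation}
\cD_o=M-\tfrac34W^2+O_4,\qquad\cD_e=M+\tfrac14W^2-2i\beta W+O_4 .
\label{quad}
\end{equation}
The $W^2$ terms follow from $L_-(xS)=-2S'$ and $L_+(S+xS')=-2S$. The $\beta W$ terms follow from Eq.~(\ref{ids}). It shows that, at $M=W=0$, the derivative $\partial_W\cD_o$ vanishes, and so does the derivative of $\cD_e$ in the direction $(M,W)=(2\beta,-i(1-\beta^2))$.

For $A=B=0$, apply $\mathcal L$ to $(U_0',\bar U_0')+kq(xU_0,-x\bar U_0)$. The terms of order $q$ cancel. Those of order $q^2$ are $U_0'+2k^2xU_0$ and its conjugate, which lie in the range by Eq.~(\ref{balance}). Hence $\cD_o=O(q^3)$ for every small $\beta$, and the quartic terms are needed.

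At $\beta=0$, expand the odd solution of Eq.~(\ref{nls}) as
\[
W^2=\tfrac43M+w_2M^2+\cdots,\qquad a=a_0+Ma_1+\cdots,\qquad b=W(b_0+Mb_1+\cdots).
\]
This is the classical long-wave expansion \cite{ZR,KP}. One finds $a_0=-S'$, $b_0=xS/2$ and
\[
L_+a_1=\tfrac43b_0-a_0,\qquad a_1=-\tfrac16(x^2S'+2xS),\qquad L_-b_1=a_1-b_0 .
\]
With $\int x^2S^2dx=\pi^2/6$ and $\int x^2S^4dx=(\pi^2-6)/9$, we get
\[
\langle a_0,b_0\rangle=\tfrac12,\qquad\|b_0\|^2=\frac{\pi^2}{24},\qquad
\Lambda\equiv\langle a_1,L_+a_1\rangle=\frac{12-\pi^2}{54}.
\]
The function $b_1$ enters only through $\langle a_0,b_1\rangle=\langle b_0,a_1-b_0\rangle$. Solvability at order $M^2$ gives $w_2/2=\frac43\|b_0\|^2-\Lambda$, so $w_2=4(\pi^2-3)/27$.

Equation (\ref{nls}) also implies $4\int S^2ab\,dx=W(\|a\|^2-\|b\|^2)$. Therefore
\[
\frac1W\int(3S^2-1)ab\,dx=M\big[\tfrac32\langle a_0,a_1\rangle-2\langle b_0,a_1\rangle\big]+O(M^2)=-\tfrac32\Lambda M+O(M^2).
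\]
At fixed $M>0$, the derivative $\partial_\beta W$ of this root at $\beta=0$ is imaginary, by Eq.~(\ref{sym}). Equation (\ref{damp}) then gives $\partial_\beta W=-6i\Lambda M+O(M^2)$. It follows that $\partial_\beta\cD_o=-9i\Lambda MW$ to leading order on this branch. Thus, for $A=B=0$, the quartic part of $\cD_o$ is
\begin{equation}
\tfrac34w_2q^4-18i\Lambda k\beta q^3=b_*q^3(q-i\eta_*k\beta),\qquad b_*=\frac{\pi^2-3}9 .
\end{equation}

We first study the \emph{reference problem}
\begin{equation}
A=-ie^{i\delta}\nu,\qquad B=ie^{-i\delta}\nu,\qquad\delta=\eta\beta .
\label{ref}
\end{equation}
Here $\nu$ is the growth rate in a CGL equation without a filter. The formulas above become
\begin{equation}
\begin{aligned}
\cD_o&=(\delta+3ikq+\tfrac34\nu+O_3)\,\nu+b_*q^3(q-i\eta_*k\beta+O_3),\\
\cD_e&=\tfrac43q^2-4ik\beta q-(2\beta-\delta+ikq+\tfrac14\nu)\,\nu+O_4 .
\end{aligned}
\label{DoDe}
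\end{equation}

\subsection{Long waves on the ring}
\label{long}

On the ring, the lowest modes have $q\sim\eps$, so curvature cannot be neglected. Its effect can be found from exact identities. Fix $\beta$ and write $\cD=C_0+C_1p+C_2p^2$, where $C_0$ and $C_1$ do not depend on $p$.

The phase mode makes $C_0$ vanish at $q=0$. The translation modes $(U'\mp k_\eps U/\rho,\ \bar U'\pm k_\eps\bar U/\rho)$ make it vanish at $q=\pm\eps$. By Cauchy's formula, $C_0/[q(q^2-\eps^2)]$ again has a uniform expansion in $\eps^2$. At $\eps=0$ we know that $C_0=O(q^4)$ and $C_1=O(q)$. Hence, for any filter,
\begin{equation}
\begin{aligned}
C_0&=q(q^2-\eps^2)\,[c_{01}q+ic_{02}q^2+ic_{03}\eps^2+O(|q|^3+|q|\eps^2+\eps^4)],\\
C_1&=ic_{11}q+c_{12}q^2+c_{13}\eps^2+O(|q|^3+|q|\eps^2+\eps^4),\\
C_2&=c_{20}+O(|p|+|q|+\eps^2).
\end{aligned}
\label{C}
\end{equation}
The coefficients are real by Eq.~(\ref{sym}). The $O(\eps^2)$ variation of $h$ affects only the remainders.

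Suppose $c_{20}c_{11}\ne0$. Then $\cD$ has exactly two small zeros. For real $q\ne0$ with $|q|\ge\eps$, one of them is $p_1=-C_0/C_1+O(|q|^5)$. Substitution gives
\begin{equation}
\begin{aligned}
\re p_1&=-(q^2-\eps^2)(\Gamma_1q^2+\Gamma_2\eps^2)+O(|q|^5),\\
p_2&=iVq-\Gamma_3q^2-\Gamma_4\eps^2+O(|q|^3).
\end{aligned}
\label{roots}
\end{equation}
Here $\Gamma_3$ is real, $V=-c_{11}/c_{20}$, $\Gamma_4=c_{13}/c_{20}$, and
\[
\Gamma_1=\frac{c_{02}c_{11}+c_{01}c_{12}}{c_{11}^2},\qquad
\Gamma_2=\frac{c_{03}c_{11}+c_{01}c_{13}}{c_{11}^2}.
\]
For $J=0$ the zeros are $0$ and $-\Gamma_4\eps^2+O(\eps^4)$. For $J=\pm1$ we have $p_1=0$ exactly. For $|J|\ge2$ we have $q^2-\eps^2\ge3q^2/4$. This proves the following.

\medskip\noindent\emph{Long-wave criterion.} If $c_{20}c_{11}\ne0$ and $\Gamma_1,\dots,\Gamma_4>0$, there is a neighborhood of $(p,q,\eps)=0$ in which the only ring eigenvalues with $\re p\ge0$ are simple zeros $p=0$ at $J=0,\pm1$. For the stripe, the only such point is $(p,q)=(0,0)$. The neighborhood is uniform under small changes of $h$ and $\beta$.
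\medskip

We now evaluate the coefficients for the reference problem, with $p=\nu$. Up to factors $1+O(\beta^2)$, Eq.~(\ref{DoDe}) gives
\begin{equation}
\begin{gathered}
c_{20}=-\eta(2-\eta)\beta^2,\qquad c_{11}=-4k\eta\beta^2,\qquad c_{12}=\tfrac43(3+\eta)\beta,\\
c_{01}=-\tfrac43b_*\eta_*\beta^2,\qquad c_{02}=-\tfrac43b_*k(3+\eta_*)\beta .
\end{gathered}
\label{coef}
\end{equation}
It remains to find $c_{13}$ and $c_{03}$. In these two calculations, $Q$ is the real ring profile at $\beta=0$, and $L_+^\eps$ is the operator acting on $a$ at $\beta=q=A=B=0$. The profile equation, scaling and differentiation give
\begin{equation}
L_+^\eps Q=-4Q^3,\qquad L_+^\eps(Q+rQ')=-2z_\eps Q,\qquad
L_+^\eps Q'=2k_\eps^2\eps\rho^{-3}Q-\eps^2\rho^{-2}Q' .
\label{Qids}
\end{equation}

\emph{The coefficient $c_{13}$.} Put $f=Q'+(k_\eps^2/z_\eps)(\eps Q+\rho Q')$, with $Q$ replaced by its cut-off series. Then
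\[
f=\tfrac32S'+O(\eps),\qquad L_+^\eps f=-\eps^2(2xS+S')+O(\eps^3).
\]
At $\beta=q=0$ and $A=B=\mu$, the equations for $a$ and $b$ decouple, so $\mathcal M$ is diagonal. Pairing the bordered problem with $f$ gives, at $\mu=0$,
\[
\mathcal M_{oo}=-\eps^2\frac{\langle S',2xS+S'\rangle}{\frac32\|S'\|^2}+O(\eps^3)=\tfrac43\eps^2+O(\eps^3).
\]
In particular, $L_+^\eps$ is invertible. Also $\mathcal M_{ee}=[1+O(\eps)]\mu+O(\mu^2)$, so $\partial_\mu\cD=\frac43\eps^2+O(\eps^3)$ at $\mu=0$.

For any $\beta$, at $A=B=q=0$ the operator $\mathcal L$ maps $(U+rU',\bar U+r\bar U')$ to $-2(z_\eps U,\bar z_\eps\bar U)$, and it annihilates $(iU,-i\bar U)$. Therefore the derivative of $\cD$ in the direction $(A,B)=(-iz_\eps,i\bar z_\eps)$ vanishes. The linear part of $\cD$ at $q=0$ is thus a multiple of
\[
(\bar z_\eps A+z_\eps B)/(2|z_\eps|)=\nu\sin(\delta-\arg z_\eps).
\]
The multiplier is $O(\eps^2)$, and at $\beta=0$ it equals $\partial_\mu\cD$. Consequently
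\begin{equation}
c_{13}=-\tfrac43(3-\eta)\beta+O(\beta^3).
\label{c13}
\end{equation}

\emph{The coefficient $c_{03}$.} Fix a small $\eps>0$, and let $\mu(q,\beta)$ be the simple root of $\cD(\mu,\mu,q,\beta)=0$ with $\mu(0,\beta)=0$. By Eq.~(\ref{sym}), $\partial_q\mu(0,\beta)$ is imaginary and odd in $\beta$. At $\beta=0$ the corresponding mode is
\[
b=Q+O(q^2),\qquad a=2k_\eps q\,(L_+^\eps)^{-1}(Q/\rho^2)+O(q^2).
\]
The first two identities in Eq.~(\ref{Qids}) imply $\int Q^4\rho\,dx=z_\eps\|Q\|^2$. Equation (\ref{ring}) implies $\im z_\eps\,\|U\|^2=3\beta\int|U|^4\rho\,dx$. The weight in Eq.~(\ref{imag}) is therefore $3\beta(z_\eps-2Q^2)+O(\beta^2)$. Using Eq.~(\ref{Qids}) once more, the coefficient of $\beta q$ in $\im\mu$ is proportional to
\[
\big\langle(z_\eps-2Q^2)Q,\ (L_+^\eps)^{-1}(Q/\rho^2)\big\rangle
=-\tfrac12\langle rQ',Q/\rho^2\rangle=-\frac1{2\eps}\int QQ'dx=0 .
\]
Thus $\partial_\beta\partial_qC_0=0$ at $q=\beta=0$, for every small $\eps$. Since $c_{03}$ is odd in $\beta$, we conclude that
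\begin{equation}
c_{03}=O(\beta^3).
\label{c03}
\end{equation}

Equations (\ref{coef}), (\ref{c13}) and (\ref{c03}) give, as $\beta\to0$,
\begin{equation}
\beta\Gamma_1\to\frac{b_*(\eta-\eta_*)}{\eta^2},\quad
\beta\Gamma_2\to\frac{b_*\eta_*(3-\eta)}{3\eta^2},\quad
\beta\Gamma_4\to\frac{4(3-\eta)}{3\eta(2-\eta)},\quad
V\to-\frac{4k}{2-\eta}.
\label{Gam}
\end{equation}
For $\eta_*<\eta<2$ and small $\beta>0$, the reference problem therefore has $\Gamma_1,\Gamma_2,\Gamma_4>0$ and $V\ne0$. The filter will supply the sign of $\Gamma_3$.

\subsection{All instabilities of the reference stripe are oscillatory}
\label{osc}

We claim that, for small $\beta>0$, the reference stripe has no real eigenvalue $\nu\ge0$ at any real $q$, except $(\nu,q)=(0,0)$.

Suppose there are such eigenvalues along a sequence $\beta\to0$. Equation (\ref{range}), with $\hat c=ie^{-i\delta}$, bounds $\nu$. Moreover, $\re(z+A)$ and $\re(\bar z+B)$ exceed $1/2$, so the constant-coefficient part of $\mathcal L$ is uniformly coercive. It dominates the potentials at large $|q|$, so $q$ is bounded too. Along a subsequence, $(\nu,q)$ converges and the normalized modes converge strongly. The limit is a nonzero solution of Eq.~(\ref{nls}) with $M=q^2$ and $W=2q/\sqrt3-i\nu$. There are three cases for the limiting values.

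\emph{(a) $q=\nu=0$.} Equation (\ref{DoDe}) applies along the sequence. For real $\nu$, the real parts of $\cD_o$ and $\cD_e$ are even in $q$, and their imaginary parts are odd. Since all total degrees are even,
\begin{align*}
\re\cD_o&=\nu(\delta+\tfrac34\nu)[1+o(1)]+b_*q^4[1+o(1)],\\
\im\cD_e&=-kq(4\beta+\nu)[1+o(1)],\\
\cD_e|_{q=0}&=-\nu(2\beta-\delta+\tfrac14\nu)[1+o(1)].
\end{align*}
Neither factor vanishes unless $\nu=q=0$.

\emph{(b) $q=0$, $\nu>0$.} Then $a\perp S$ and $\langle a,L_+a\rangle=-\nu^2\langle a,L_-^{-1}a\rangle<0$, which is impossible.

\emph{(c) $q\ne0$.} Now $\langle a,(L_++M)a\rangle=W^2\langle a,(L_-+M)^{-1}a\rangle$, so $W^2$ is real. This forces $\nu=0$. We may assume $q>0$. Then $Ga=0$, where
\[
G=L_++M-\tfrac43M(L_-+M)^{-1}.
\]

We first show that $G>0$ on odd functions. There $L_+\ge1-\Pi$, where $\Pi$ projects onto $e=S'/\|S'\|$. Also $0<L_-^{-1}\le1$ and $\langle e,L_-^{-1}e\rangle=3/4$. Hence $G\ge\Phi(L_-^{-1})^{-1}-\Pi$, with
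\[
\Phi(t)=\frac{1+Mt}{1+M+tM(M-1/3)}>0,\qquad0\le t\le1 .
\]
It suffices to check that $\langle e,\Phi(L_-^{-1})e\rangle<1$. The function $\Phi$ is either concave or convex on $[0,1]$. Accordingly, this average is bounded by one of the two numbers
\[
\Phi(\tfrac34)=\frac{4+3M}{4+3M+3M^2},\qquad
\frac{\Phi(0)+3\Phi(1)}4=1-\frac{M^2(M+2/3)}{(1+M)(1+2M/3+M^2)} .
\]
Both are below one.

Next take an even unit vector orthogonal to $S^2$. Its squared component along $S/\|S\|$ is at most $1-3\pi^2/32<1/2$. On this vector, the form of $G$ is at least
\[
1+M-\frac43\,\frac{M+1/2}{1+M}>0 .
\]
If $M\le3$, the form is negative on $S^2$. An even null vector would then span, with $S^2$, a plane on which $G\le0$. This plane contains a vector orthogonal to $S^2$, a contradiction. Therefore $M>3$.

Finally, Eq.~(\ref{nls}) shows that $I=\langle a,b\rangle$ is real and $WI\ge M\|b\|^2>0$. Hence $W\|b\|^2\le\frac43I$ and $W\|a\|^2\ge WI^2/\|b\|^2\ge MI$. It follows that
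\[
4\int S^2\,\re(a\bar b)\,dx=W(\|a\|^2-\|b\|^2)\ge(M-\tfrac43)I>\tfrac53I .
\]
Both integrals in Eq.~(\ref{damp}) are thus positive far along the sequence, so $\im W>0$ there. But $\im W=-\nu\cos\delta\le0$. This proves the claim.

\subsection{The choice of the filter}

Fix $\beta$ as above, and consider the parabolic region
\[
\mathcal P_s=\{\nu:\ (\im\nu)^2\le64\,s\,\re\nu\}.
\]
For small $s$, the reference stripe has no eigenvalue in $\mathcal P_s$ except $(\nu,q)=(0,0)$. Near that point this follows from Eq.~(\ref{roots}). For $q\neq0$ the first root has a negative real part. The second has $\im\nu\ne0$ and $\re\nu\le C(\im\nu)^2$, because $V\ne0$. For $\re\nu\ge8$ we use Eq.~(\ref{range}), and for large $|q|$ we use coercivity. The remaining set of $(\nu,q)$ is compact. As $s\to0$ it shrinks to a set with real $\nu\geq0$, on which $\mathcal L$ is invertible by Sec.~\ref{osc}.

For the parameters (\ref{par}) we have $Z(0)=z$ and
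\begin{equation}
h(\lambda\zeta)=-ie^{i\delta}H(\zeta)+\frac{\lambda\zeta}c,\qquad
H(\zeta)=s\sum_{j=1}^N\frac{\zeta}{\zeta+2^{1-j}} .
\label{H}
\end{equation}
Let $\re\zeta\ge0$. Denote the $j$th fraction by $t_j$ and put $x_j=2^{j-1}|\zeta|$. Then
\[
\re t_j\ge|t_j|^2\ge\tfrac14\min(1,x_j)^2,\qquad|\im t_j|\le\min(x_j,1/x_j).
\]
With $\xi=\min(1,x_N)$, summing the geometric series gives $|\im H|\le4s\xi$, while $\re H\ge s\xi^2/4$. Thus \emph{$H$ maps the closed right half-plane into $\mathcal P_s$, for every $N$}. Moreover, $\re H\ge Ns/4\ge10$ when $|\zeta|\ge1$.

Near the origin $H=H_1\zeta-H_2\zeta^2+\cdots$, with $0<H_1\le2^Ns$ and $H_2\ge4^{N-1}s$. The substitution $\nu=H(\zeta)$ divides $\Gamma_1$, $\Gamma_2$ and $\Gamma_4$ by $H_1$. It replaces $\Gamma_3$ by
\[
\frac1{H_1}\Big(\Gamma_3+V^2\frac{H_2}{H_1^2}\Big)\ge\frac1{H_1}\Big(\Gamma_3+\frac{V^2}{4s}\Big),
\]
which is positive for small $s$. The long-wave criterion is now satisfied.

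Fix $s$ and $N$, and restore the last term of Eq.~(\ref{H}). For $|\zeta|\le1$ and small $\lambda$ it is a small regular perturbation. The long-wave criterion excludes new eigenvalues near $(\zeta,q)=(0,0)$. Compactness, with coercivity at large $|q|$, excludes them elsewhere. For $|\zeta|\ge1$, use $cA=p+e^{i\psi}H$ and $\bar cB=p+e^{-i\psi}H$. We obtain three properties in the half-plane $\re p\ge0$:
\begin{itemize}
\item[(S1)] For $|p|\ge\lambda$, the hypothesis of Eq.~(\ref{range}) holds with $\hat c=c/|c|$, with a uniform margin.
\item[(S2)] For $|p|\le\lambda$, both $\re(z+A)$ and $\re(\bar z+B)$ exceed $1/2$. The stripe operator is invertible for all real $q$, except at $(p,q)=(0,0)$.
\item[(S3)] The hypotheses of the long-wave criterion hold.
\end{itemize}
The stripe is also selected in the sense of Eq.~(\ref{sel}), because
\[
\lambda\,\re[\bar zZ'(0)]=H_1|z|\sin(\delta-\arg z)+O(\lambda)\ne0 .
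\]
It therefore persists when the parameters of Eq.~(\ref{sys}) vary slightly with $d\ge0$. Properties (S1)--(S3) persist too, by the perturbation argument just used. Properties (S1) and (S2) give the spectral stability of the stripe. With the potentials omitted, their inequalities bound the resolvent of the zero background uniformly in $\re p\ge0$.

\subsection{From the stripe to the vortices}

Suppose that, along a sequence $m\to\infty$, the vortex has a mode with $\re p\ge0$ other than the three symmetry modes. By (S1), $|p|\le\lambda$. Write $w=(u,v)$. The real part of the energy identity for Eq.~(\ref{ev}), together with (S2), gives
\[
\int\Big[|w'|^2+\frac{(k_\eps+q)^2|u|^2+(k_\eps-q)^2|v|^2}{\rho^2}+\frac{|w|^2}2\Big]\rho\,dx
\le3|\gamma|\int|U|^2|w|^2\rho\,dx .
\]
Since $|U|=S+O(\eps)$, a fixed fraction of $\|w\|^2$ lies in a bounded interval of $x$. The same inequality then bounds $q$. A subsequence of the normalized modes converges locally to a nonzero mode of the stripe. By (S2), $(p,q)\to(0,0)$, and this contradicts (S3).

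The potentials are a relatively compact perturbation of the background operator. The spectrum in $\re p\ge0$ therefore consists of isolated eigenvalues. For all large $m$ it reduces to $p=0$. By (S3), this eigenvalue has algebraic multiplicity three, which is accounted for by the phase and the two translations.

Equation (\ref{range}) bounds the resolvent for $|p|\ge\lambda$, $\re p\ge0$, uniformly in $J$. This gives a bound in $L^2(\mathbb R^2)$, and differentiating the resolvent equation gives one in $H^2$. The Gearhart--Pr\"uss theorem \cite{Pruss} states that a strongly continuous semigroup on a Hilbert space decays exponentially if the resolvent of its generator is uniformly bounded in $\re p\ge0$. It applies to the background. It also applies to the linearization $\mathcal A$ about the vortex, on the spectral complement of the three symmetry modes.

In the frame rotating with frequency $\omega_m$, write a nearby solution as a shifted vortex plus a remainder $f$ in that complement. Let $\theta\in\mathbb R^3$ collect the shifts of phase and position. The vortex is smooth and $H^2(\mathbb R^2)$ is an algebra, so
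\[
\dot f=\mathcal Af+O\big((|\theta|+\|f\|)\|f\|\big),\qquad
\dot\theta=O\big((|\theta|+\|f\|)\|f\|\big),
\]
with norms in $H^2$. For small data, Duhamel's formula and Gronwall's inequality make $f$ decay exponentially as long as $\theta$ stays small. The second equation then keeps $\theta$ small for all times and makes it converge exponentially. This completes the proof of Result 2.

\section{Summary}
\label{summary}

We have constructed vortex solitons of every large charge in the cubic CGL model with frequency-selective feedback. Their radius is $m/(kK)+O(1/m)$, where $K$ is the inverse width of the selected stripe. The number $k$ depends only on the chirp and is given by Eq.~(\ref{k}). At zero chirp it reduces to the conservative value $1/\sqrt3$ \cite{Mizumachi}. The drift threshold obeys a different condition, and the two were close in Ref.~\cite{Paulau2011} because of the parameters used there.

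For a small chirp and a filter made of finitely many Lorentzians, the stripe is spectrally stable and all sufficiently large vortices are attractors. The system then has infinitely many coexisting stable localized states, labeled by their charge.

The stability proof is not quantitative. It gives no numerical bounds for $\beta$, $s$, $\lambda$ or $m_0$. The basins of attraction may shrink as $m$ grows, and the slowest decay rate is of order $m^{-4}$ by Eq.~(\ref{roots}). The proof also needs many lines, since $s$ must be small while $Ns$ is large. It therefore does not conflict with the instability observed for $N=1$. Whether one Lorentzian can stabilize all large vortices at a larger chirp remains open.

\end{document}
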